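# One change of variable for the confluence of the hypergeometric equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lambert and Rousseau computed the monodromy of the hypergeometric equation in a mixed basis, for all small values of the confluence parameter. They showed that its off-diagonal entries tend to the Stokes multipliers of the confluent equation. We give a short self-contained proof. The four monodromy relations and the two Stokes relations are instances of a single identity, proved by an affine substitution in a real integral. No connection formula is used, and the logarithmic cases need no separate treatment.

## 1. The theorem

Fix $a,b\in\mathbb C$, let $\mathbb N=\{0,1,\dots\}$, and consider
$$x(x-\epsilon)w''+\{1-\epsilon+(a+b+1)x\}w'+ab\,w=0. \tag{1}$$
Put
$$\sigma=1-a-b,\qquad C_{a,b}=\frac{-2\pi i}{\Gamma(a)\Gamma(b)},\qquad \lambda=e^{\pi i\sigma}C_{a,b},\qquad \mu=C_{1-a,1-b}.$$

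**The case $\epsilon=0$.** Equation (1) has the formal solutions $\hat g$ and $e^{1/x}x^\sigma\hat h$, where
$$\hat g={}_2F_0(a,b;-x),\qquad \hat h={}_2F_0(1-a,1-b;x).$$
Let $g$ be the Borel sum of $\hat g$ on $\Re x>0$, and $h$ that of $\hat h$ on $\Re x<0$. Let $g^\pm,h^\pm$ be their continuations to the opposite half-plane, counterclockwise for $+$ and clockwise for $-$. These functions are constructed in §3.

**The case $\epsilon\ne0$.** Put
$$X=x/\epsilon,\qquad p=1/\epsilon,\qquad q=\sigma-p.$$
The exponents of (1) are $0,p$ at $x=0$ and $0,q$ at $x=\epsilon$. With $F={}_2F_1$, the standard solutions on $0<X<1$ are
$$\begin{aligned}
w_1&=F(a,b;1-p;X), & w_2&=X^p(1-X)^qF(1-a,1-b;1+p;X),\\
w_3&=F(a,b;1-q;1-X), & w_4&=X^p(1-X)^qF(1-a,1-b;1+q;1-X).
\end{aligned}$$
For $x_0\in\{0,\epsilon\}$, let $w_{(x_0,\pm\pi)}$ be the continuation of $w$ from the segment $(0,\epsilon)$ through the angle $\pm\pi$ around $x_0$. The monodromy operator $M_{x_0}$ sends $w_{(x_0,-\pi)}$ to $w_{(x_0,\pi)}$.

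Fix $\gamma\in(0,\pi/2)$. A punctured disc $0<|\epsilon|<r$ is covered by the sectors
$$S^+:\ |\arg\epsilon|<\pi-\gamma,\qquad\qquad S^-:\ |\arg\epsilon+\pi|<\pi-\gamma .$$
Take $r$ so small that $1+p,\ 1-q,\ a+p,\ b+p\notin-\mathbb N$ on $S^+$, and that the same holds on $S^-$ with $p$ and $q$ exchanged. Define $W=(u,v)^T$ and $R^\pm$ by
$$\begin{aligned}
\text{on }S^+:&\quad u=\epsilon^\sigma e^{-\pi iq}\,w_2, & v&=w_3, & R^+&=\epsilon^\sigma\,\frac{\Gamma(1+p)}{\Gamma(1-q)};\\
\text{on }S^-:&\quad u=\epsilon^\sigma e^{\pi iq}\,w_4, & v&=w_1, & R^-&=e^{\pi i\sigma}\epsilon^\sigma\,\frac{\Gamma(1+q)}{\Gamma(1-p)}.
\end{aligned}$$
The numbers $R^\pm$ are finite and nonzero. Set
$$\lambda^\pm(\epsilon)=\lambda/R^\pm,\qquad \mu^\pm(\epsilon)=\mu R^\pm .$$
Written out, these are the four coefficients of [LR]. The constants multiplying $w_2$ and $w_4$ are their $\kappa^\pm(\epsilon)$.

**Theorem** (Lambert–Rousseau [LR, Theorem 16]).

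**(a)** *For every $\epsilon\in S^+$,*
$$W_{(0,\pi)}=\begin{pmatrix}e^{2\pi ip}&0\\ \lambda^+&1\end{pmatrix}W_{(0,-\pi)},\qquad
W_{(\epsilon,\pi)}=\begin{pmatrix}e^{2\pi iq}&\mu^+\\ 0&1\end{pmatrix}W_{(\epsilon,-\pi)}.$$
*For every $\epsilon\in S^-$,*
$$W_{(\epsilon,\pi)}=\begin{pmatrix}e^{2\pi iq}&0\\ \lambda^-&1\end{pmatrix}W_{(\epsilon,-\pi)},\qquad
W_{(0,\pi)}=\begin{pmatrix}e^{2\pi ip}&\mu^-\\ 0&1\end{pmatrix}W_{(0,-\pi)}.$$

**(b)** *The numbers $\lambda,\mu$ are the Stokes multipliers at $\epsilon=0$. That is,*
$$\begin{aligned}
g^+-g^-&=\lambda\,e^{1/x}x^\sigma h &&\text{for } |\arg x+\pi|<\pi/2,\\
e^{1/x}x^\sigma(h^+-h^-)&=\mu\,g &&\text{for } |\arg x|<\pi/2 .
\end{aligned}$$

**(c)** *As $\epsilon\to0$ in any manner in $S^\pm$, we have $\lambda^\pm(\epsilon)\to\lambda$ and $\mu^\pm(\epsilon)\to\mu$.*

**(d)** *The solutions $u,v$ form a basis. Hence, on $S^+$, $v$ is an eigenvector of $M_0$ if and only if $\lambda^+=0$, and $u$ is an eigenvector of $M_\epsilon$ if and only if $\mu^+=0$. The same holds on $S^-$, with $\lambda^-,\mu^-$ and with $M_0,M_\epsilon$ exchanged.*

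*The branch on $S^-$.* In [LR] the set $S^-$ is described by $\gamma<\arg\epsilon<2\pi-\gamma$. Parts (a) and (d) hold for any determination of $\epsilon^\sigma$. Part (c) needs the one chosen above, since adding $2\pi$ to $\arg\epsilon$ multiplies $R^-$ by $e^{2\pi i\sigma}$.

## 2. Earlier proofs and what is new

Ramis [Ra] and Zhang [Zh] obtained the Stokes multipliers as limits of monodromy data, avoiding the logarithmic cases. Zhang already used mixed bases. Duval [Du] treated generalized hypergeometric equations. Klimeš [Kl] placed mixed bases in the Borel–Laplace duality between Okubo and Birkhoff systems. Horrobin and Mazzocco [HM] take limits along rays, using a theorem of Glutsyuk and assuming nonresonance.

The simplest proof of the full statement that I know is the original one in [LR]. It rests on two separate quoted results:

1. The Gauss connection formulas, which give (a). Their coefficients have poles at the resonant values of $\epsilon$. Those values are first excluded, and are recovered after the poles have been cancelled.
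2. The summability of $\hat g,\hat h$ and the values of their Stokes multipliers, taken from Martinet and Ramis [MR]. These give (b).

**What is new here is the proof.** One computation replaces both quoted results. The solutions for $\epsilon\ne0$ and for $\epsilon=0$ are integrals of the same function against the kernels $(1-t)^{s-1}$ and $e^{-t}$. Both kernels satisfy
$$K(t_1+t_2-\delta t_1t_2)=K(t_1)K(t_2),$$
with $\delta=1$ and $\delta=0$ respectively. This property turns the jump of one basis solution directly into the other basis solution. No third solution enters, so there are no resonant poles to cancel. The constant $C_{a,b}$ does not depend on the kernel, which explains why it occurs both in the monodromy and in the Stokes multipliers.

The ingredients are classical, and I claim no new special-function formula. Formula (3) below is a form of [DLMF, 15.2.3], and (4) is the Stokes relation for Kummer's equation. Euler's integral is a traditional tool for monodromy [IKSY, Ch. 2]. Integral representations of the Borel sums of ${}_2F_0$ are also well known; see for instance [FR, §4.2].

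None of these results is assumed. Apart from basic analysis and linear differential equations, we use only the beta integral, the reflection formula, and Stirling's formula in the form
$$\frac{\Gamma(\zeta+\alpha)}{\Gamma(\zeta+\beta)}=\zeta^{\alpha-\beta}\bigl(1+O(1/\zeta)\bigr)\qquad(\zeta\to\infty,\ |\arg\zeta|\le\pi-\gamma), \tag{2}$$
uniformly for bounded $\alpha,\beta$ [DLMF, §5.11].

## 3. The jump identity

The series
$$\mathbf F(a,b;c;z)=\sum_{n\ge0}\frac{(a)_n(b)_n}{n!\,\Gamma(c+n)}z^n=\frac{F(a,b;c;z)}{\Gamma(c)}\qquad(|z|<1)$$
is entire in $(a,b,c)$. With $\vartheta=z\,d/dz$, it solves the linear equation
$$\vartheta(\vartheta+c-1)y=z(\vartheta+a)(\vartheta+b)y .$$
It therefore continues to $\mathbb C\setminus[1,\infty)$, and across $(1,\infty)$ from either side, and remains entire in the parameters. For $|z|\ge2$ the vector $Y=(y,\vartheta y)^T$ satisfies $\vartheta Y=A(z)Y$ with $A$ bounded. By Gronwall's inequality, $\mathbf F$ grows at most polynomially along rays, locally uniformly in the direction and the parameters.

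The Borel transform of ${}_2F_0(a,b;z)=\sum (a)_n(b)_nz^n/n!$ is $\mathbf F(a,b;1;\xi)$. So its Borel sum
$$G(a,b;z)=\frac1z\int_0^{e^{i\theta}\infty}e^{-\xi/z}\,\mathbf F(a,b;1;\xi)\,d\xi\qquad\bigl(0<\theta<2\pi,\ |\arg z-\theta|<\tfrac\pi2\bigr)$$
exists and is entire in $(a,b)$. By Cauchy's theorem these integrals define one function on $-\pi/2<\arg z<5\pi/2$. We regard $G$ as a function on $\mathbb C\setminus[0,\infty)$ that continues across the cut from either side. Thus
$$g(x)=G(a,b;-x),\qquad h(x)=G(1-a,1-b;x).$$

For real $z$, write $\Delta f(z)=f(z-i0)-f(z+i0)$.

**Lemma.** *For all complex $a,b,c$,*
$$\Delta\mathbf F(a,b;c;z)=C_{a,b}\,z^{1-c}(z-1)^{c-a-b}\,\mathbf F(1-a,1-b;c-a-b+1;1-z)\qquad(z>1), \tag{3}$$
$$\Delta G(a,b;z)=C_{a,b}\,z^{1-a-b}e^{-1/z}\,G(1-a,1-b;-z)\qquad(z>0). \tag{4}$$

*Proof.* For fixed $z$, both sides are entire in the parameters. By the identity theorem we may take them real, with $0<a,b<1$ and $s=c-b>0$. Let
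$$\delta=1,\quad K(t)=(1-t)^{s-1}\qquad\text{or}\qquad \delta=0,\quad K(t)=e^{-t}.$$
For $0<\alpha,\beta<1$ and $z\notin[\delta,\infty)$, and with $1/0=\infty$, we have
$$I_{\alpha,\beta}(z):=\frac1{\Gamma(\beta)}\int_0^{1/\delta}t^{\beta-1}(1-zt)^{-\alpha}K(t)\,dt=
\begin{cases}\Gamma(s)\,\mathbf F(\alpha,\beta;\beta+s;z),&\delta=1,\\ G(\alpha,\beta;z),&\delta=0.\end{cases} \tag{5}$$
The first case is Euler's integral: for $|z|<1$, expand $(1-zt)^{-\alpha}$ and integrate termwise. For the second, take $\theta=\arg z$ in the definition of $G$ and insert the first case with $s=1-\beta$. This gives
$$G(\alpha,\beta;z)=\int_0^\infty e^{-\xi}\int_0^\xi\frac{t^{\beta-1}(\xi-t)^{-\beta}}{\Gamma(\beta)\Gamma(1-\beta)}(1-zt)^{-\alpha}\,dt\,d\xi .$$
The last factor is bounded, so we may integrate first in $\xi$. Since $\int_t^\infty e^{-\xi}(\xi-t)^{-\beta}d\xi=\Gamma(1-\beta)e^{-t}$, we obtain (5).

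Now let $z>\delta$. The boundary values of $(1-zt)^{-a}$ at $z\pm i0$ agree for $t<1/z$. For $t>1/z$ they equal $e^{\pm\pi ia}(zt-1)^{-a}$. Dominated convergence applies, because $|1-(z\pm i\eta)t|\ge|1-zt|$ for real $\eta$ and $0<a<1$. Hence
$$\Delta I_{a,b}(z)=\frac{-2i\sin\pi a}{\Gamma(b)}\int_{1/z}^{1/\delta}t^{b-1}(zt-1)^{-a}K(t)\,dt .$$
Substitute
$$zt-1=(z-\delta)\tau .$$
Then $\tau$ runs over $(0,1/\delta)$ and $t=1/z+\tau-\delta\tau/z$, so $K(t)=K(1/z)K(\tau)$. The integral becomes
$$z^{-b}(z-\delta)^{1-a}K(1/z)\int_0^{1/\delta}\tau^{-a}\bigl(1-(\delta-z)\tau\bigr)^{b-1}K(\tau)\,d\tau .$$
The integral in this expression is $\Gamma(1-a)\,I_{1-b,1-a}(\delta-z)$. Since $\Gamma(1-a)\sin\pi a=\pi/\Gamma(a)$, we get
$$\boxed{\ \Delta I_{a,b}(z)=C_{a,b}\;z^{-b}(z-\delta)^{1-a}K(1/z)\;I_{1-b,1-a}(\delta-z).\ }$$
Both $\mathbf F$ and $G$ are symmetric in their first two parameters. So, by (5), this is (3) for $\delta=1$ and (4) for $\delta=0$. ∎

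## 4. Proof of the theorem

**(a)** Let $\epsilon\in S^+$. Put $\rho=\Gamma(1+p)/\Gamma(1-q)$ and $\phi(X)=F(1-a,1-b;1+p;X)$, so that $w_2=X^p(1-X)^q\phi$. The definitions give
$$w_{2,(0,\pi)}=e^{2\pi ip}w_{2,(0,-\pi)},\qquad w_{3,(\epsilon,\pi)}=w_{3,(\epsilon,-\pi)}.$$

A positive half-turn around $X=0$ brings $z=1-X$ to the cut $(1,\infty)$ from below. For $X<0$, formula (3) with parameters $(a,b,1-q)$ therefore gives
$$w_{3,(0,\pi)}-w_{3,(0,-\pi)}=\frac{C_{a,b}}{\rho}\,(1-X)^q(-X)^p\phi=\frac{C_{a,b}\,e^{\pi ip}}{\rho}\,w_{2,(0,-\pi)} .$$

A positive half-turn around $X=1$ brings $z=X$ to the cut from below. For $X>1$, formula (3) with parameters $(1-a,1-b,1+p)$ gives
$$e^{-\pi iq}w_{2,(\epsilon,\pi)}-e^{\pi iq}w_{2,(\epsilon,-\pi)}=X^p(X-1)^q\,\Delta\phi=\mu\rho\,w_3 .$$

Since $u=\epsilon^\sigma e^{-\pi iq}w_2$, $R^+=\epsilon^\sigma\rho$ and $p+q=\sigma$, these four relations are the four rows of the two matrices.

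This calculation used only $p+q=\sigma$, and $\epsilon^\sigma$ entered only as a nonzero constant. For $S^-$, exchange $X\leftrightarrow1-X$ and $p\leftrightarrow q$, and replace that constant by $e^{\pi i\sigma}\epsilon^\sigma$. This swaps the singular points and preserves the sense of rotation. It turns $w_2,w_3,R^+$ into $w_4,w_1,R^-$. It turns $\epsilon^\sigma e^{-\pi iq}$ into $e^{\pi i\sigma}\epsilon^\sigma e^{-\pi ip}=\epsilon^\sigma e^{\pi iq}$. The matrices on $S^-$ follow.

**(b)** For $x<0$, formula (4) gives
$$g^+(x)-g^-(x)=\Delta G(a,b;|x|)=C_{a,b}\,|x|^\sigma e^{1/x}h(x),$$
and $|x|^\sigma=e^{\pi i\sigma}x^\sigma$ when $\arg x=-\pi$. For $x>0$ it gives
$$h^+(x)-h^-(x)=\Delta G(1-a,1-b;x)=\mu\,x^{-\sigma}e^{-1/x}g(x).$$
Both identities extend analytically to the stated half-planes.

**(c)** On $S^\pm$ put $\zeta=\pm1/\epsilon$, so that $|\arg\zeta|<\pi-\gamma$. Then
$$R^+=\zeta^{-\sigma}\frac{\Gamma(\zeta+1)}{\Gamma(\zeta+1-\sigma)},\qquad R^-=\zeta^{-\sigma}\frac{\Gamma(\zeta+1+\sigma)}{\Gamma(\zeta+1)} .$$
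By (2), $R^\pm=1+O(\epsilon)$ uniformly in the sector.

**(d)** By the symmetry used in (a), it suffices to treat $S^+$. Substituting $w_2=X^p\sum c_nX^n$, with $c_0=1$, into (1) gives
$$\frac{c_{n+1}}{c_n}=\frac{(n+a+p)(n+b+p)}{(n+1)(n+1+p)} .$$
These ratios are nonzero and tend to $1$, so the series has radius of convergence $1$. Its sum $(1-X)^q\phi$ is holomorphic off $[1,\infty)$, and must therefore be singular at $X=1$. The nonzero solution $w_3$ is holomorphic there. Hence $w_2,w_3$ are independent, and the statements about eigenvectors follow from (a). ∎

The estimate in (c) is uniform for bounded $a,b$. So the proof also covers analytic $a(\epsilon),b(\epsilon)$, as allowed in [LR, Remark 1]. The limits are then the Stokes multipliers for $a(0),b(0)$.

## 5. Consequences

For completeness, we deduce the results of [LR] on logarithmic terms and on the monodromy of the Riccati first integral. We state them on $S^+$, for fixed $a,b$. The symmetry above gives them on $S^-$.

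**Divergence and logarithms** [LR, Theorem 17]. By the ratio test, $\hat g$ diverges exactly when $a,b\notin-\mathbb N$, that is, when $\lambda\neq0$. Since $\lambda^+=\lambda/R^+$, part (d) shows that the following are equivalent:

- $\hat g$ diverges;
- for some $\epsilon\in S^+$, $w_3$ is not an eigenvector of $M_0$;
- for every $\epsilon\in S^+$, $w_3$ is not an eigenvector of $M_0$.

The same holds for $\hat h$, $w_2$ and $M_\epsilon$, because $\mu^+=\mu R^+$.

Logarithms can occur at $0$ only if $p\in\mathbb Z$, and at $\epsilon$ only if $q\in\mathbb Z$. In these respective cases, (a) shows that
$$v-\frac{\lambda^+}{2\pi i}\,u\log X,\qquad\qquad u-\frac{\mu^+}{2\pi i}\,v\log(1-X)$$
is single-valued around the point in question, as is the coefficient of the logarithm. So at every such value of $\epsilon$, a logarithm is present exactly when $\hat g$, respectively $\hat h$, diverges.

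**Wild and continuous parts** [LR, Theorem 19 and Proposition 25]. Put $H=u/v$. Dividing one row of (a) by the other gives
$$H_{(\epsilon,-\pi)}=e^{-2\pi iq}\bigl(H_{(\epsilon,\pi)}-\mu^+\bigr),\qquad
\frac1{H_{(0,\pi)}}=e^{-2\pi ip}\Bigl(\frac1{H_{(0,-\pi)}}+\lambda^+\Bigr).$$
Each map is a translation, which has a limit by (c), followed by a linear map, which has none.

The first integral of the Riccati system in [LR] equals $Lu/Lv$, where $Lw=yw+x(x-\epsilon)w'$. The operator $L$ is linear and commutes with analytic continuation in $x$. Hence $Lu/Lv$ satisfies the same two relations.

The convergence of the solutions themselves [LR, Proposition 14] is a separate statement. It is not part of the theorem, and is neither used nor reproved here.

## References

[DLMF] *NIST Digital Library of Mathematical Functions*, https://dlmf.nist.gov.

[Du] A. Duval, Confluence procedures in the generalized hypergeometric family, *J. Math. Sci. Univ. Tokyo* 5 (1998), 597–625.

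[FR] S. Fischler and T. Rivoal, The ring of values of $E$-functions is not a field, arXiv:2610.16603.

[HM] C. Horrobin and M. Mazzocco, Stokes phenomenon arising in the confluence of the Gauss hypergeometric equation, arXiv:2009.07607.

[IKSY] K. Iwasaki, H. Kimura, S. Shimomura and M. Yoshida, *From Gauss to Painlevé*, Vieweg, 1991.

[Kl] M. Klimeš, Confluence of singularities in hypergeometric systems, arXiv:1511.00834.

[LR] C. Lambert and C. Rousseau, The Stokes phenomenon in the confluence of the hypergeometric equation using Riccati equation, *J. Differential Equations* 244 (2008), 2641–2664; arXiv:0706.1773. Numbering follows the arXiv version.

[MR] J. Martinet and J.-P. Ramis, Théorie de Galois différentielle et resommation, in *Computer Algebra and Differential Equations* (E. Tournier, ed.), Academic Press, 1989.

[Ra] J.-P. Ramis, Confluence et résurgence, *J. Fac. Sci. Univ. Tokyo Sect. IA Math.* 36 (1989), 703–716.

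[Zh] C. Zhang, Confluence et phénomène de Stokes, *J. Math. Sci. Univ. Tokyo* 3 (1996), 91–107.
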